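\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{refcount}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\introcounter}[1]{\setcounterref{introthm}{#1}\addtocounter{introthm}{-1}}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Axioms and Distortion for the Generalized Circumradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant, Huber, Moulton and Tupper characterized the generalized circumradius as a diversity which is sublinear and has a certain merging property. We remove the hypothesis on Minkowski sums: homogeneity, translation invariance and merging suffice, for finite sets and for bounded sets. We then determine, asymptotically, how well the generalized circumradius can represent an arbitrary diversity on $n$ points. The worst-case distortion is $\ln n-\Theta(\ln\ln n)$. The proof also gives a polynomial-time approximation algorithm with ratio $\ln k-\ln\ln k+O(1)$ for node-weighted Steiner trees with $k$ terminals.
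\end{abstract}

Let $K\subseteq\Re^d$ be a {\em convex body}, meaning that $K$ is compact and convex and has interior points. The {\em generalized circumradius} with {\em kernel} $K$ measures a bounded set $A$ by the smallest homothetic copy of $K$ which covers it:
\[R(A,K)=\inf\{\lambda\ge0: A\subseteq\lambda K+x\mbox{ for some }x\in\Re^d\}.\]
Bryant, Huber, Moulton and Tupper \cite{BHMT} placed this function in the theory of diversities. A {\em diversity} \cite{BT12} is a set $X$ with a non-negative function $\delta$ on its finite subsets such that
\begin{enumerate}
\item[(D1)] $\delta(A)=0$ exactly when $|A|\le1$;
\item[(D2)] $\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ whenever $B\ne\emptyset$.
\end{enumerate}
The restriction of $R(\cdot,K)$ to finite sets is a diversity, called a {\em Minkowski diversity}.

The main theorem of \cite{BHMT} says that a diversity on $\Re^d$ is a Minkowski diversity if and only if it has two properties. The first is {\em sublinearity}: $\delta(\lambda A)=\lambda\delta(A)$ for $\lambda\ge0$, and $\delta(A+B)\le\delta(A)+\delta(B)$. The second is the merging property
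\begin{enumerate}
\item[(M)] for all $A,B$ there are $a,b\in\Re^d$ with
\[\delta((A+a)\cup(B+b))\le\max\{\delta(A),\delta(B)\}.\]
\end{enumerate}
Gonz\'alez Merino \cite{GM} gave a version for symmetric kernels, again assuming sublinearity. In both results, convexity comes from the inequality for Minkowski sums. We show that this inequality need not be assumed. It is enough to require
\begin{enumerate}
\item[(H)] $\delta(\lambda A+x)=\lambda\delta(A)$ for all $A$, all $\lambda>0$ and all $x\in\Re^d$,
\end{enumerate}
which is the condition that singles out norms among metrics. Sublinear diversities satisfy (H), but so do others, such as the length of a shortest Steiner tree in the plane.

\introcounter{thm:finite}
\begin{introthm}
A diversity $(\Re^d,\delta)$ is a Minkowski diversity if and only if it satisfies {\rm(H)} and {\rm(M)}.
\end{introthm}

The characterization in \cite{BHMT} for functions on bounded sets also rests on sublinearity, which there supplies continuity. Neither property has to be assumed.

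\introcounter{thm:bounded}
\begin{introthm}
A non-negative real function $f$ on the bounded subsets of $\Re^d$ equals $R(\cdot,K)$ for some convex body $K$ if and only if it is monotonic and satisfies {\rm(D1)}, {\rm(D2)}, {\rm(H)} and {\rm(M)} for all bounded sets.
\end{introthm}

We next turn to embeddings. A map $\phi:X\to\Re^d$, together with a kernel $K$, embeds a diversity $(X,\delta)$ with {\em distortion} at most $c$ if, after rescaling $K$,
\[\delta(A)/c\le R(\phi(A),K)\le\delta(A)\qquad\mbox{for all finite }A\subseteq X.\]
If $c=1$ is possible then $(X,\delta)$ is {\em Minkowski-embeddable}. In \cite{BHMT} embeddability is settled for finite diversities whose values depend only on cardinality. The general case, its complexity, and embeddings with distortion are left as open problems. Bryant and Tupper have since shown that a finite diversity is Minkowski-embeddable exactly when it is a maximum of semidiversities of negative type \cite{BT24}, and that submodular diversities have this property \cite{BT26}.

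We use a criterion which is dual to that of \cite{BT24} and which also measures distortion. Let $\cE$ be the family of subsets of a finite set $X$ with at least two elements, and put $\Delta_B=\conv\{e_x:x\in B\}\subseteq\Re^X$, where the $e_x$ are the standard basis vectors. Non-negative weights $(\lambda_B)_{B\in\cE}$ {\em span} $A$ if $\sum_B\lambda_B\Delta_B$ contains a translate of $\Delta_A$. Define
\[\delta_*(A)=\min\Big\{\sum_{B\in\cE}\lambda_B\delta(B):\lambda\mbox{ spans }A\Big\}.\]

\introcounter{thm:embed}
\begin{introthm}
Let $(X,\delta)$ be a diversity on $n\ge2$ points. The least distortion of an embedding into a Minkowski diversity is $\max_{A\in\cE}\delta(A)/\delta_*(A)$, and it is attained in dimension $2^n-3$. In particular, $(X,\delta)$ is Minkowski-embeddable if and only if $\delta=\delta_*$.
\end{introthm}

Let $D_n$ be the supremum of this least distortion over all diversities on $n$ points. The only upper bound we know in the literature is linear in $n$, and comes from comparing a diversity with its diameter \cite{BT14,BHMT}. Our main result on embeddings gives the leading term of $D_n$ and the order of the second term.

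\introcounter{thm:distortion}
\begin{introthm}
As $n\to\infty$,
\[\ln n-2\ln\ln n-\ln\ln\ln n-O(1)\ \le\ D_n\ \le\ \ln n-\ln\ln n+O(1).\]
\end{introthm}

We do not determine the coefficient of $\ln\ln n$. If dimension matters, distortion $2\ln n$ can be achieved in dimension less than $2n^2$ (Proposition~\ref{prop:lowdim}).

Theorem~\ref{thm:distortion} is analogous to the logarithmic gap between subadditive and fractionally subadditive functions (see \cite{BR}), which is a statement about set cover. Diversities are subadditive only on sets which intersect, so covers must be replaced by Steiner trees in hypergraphs, as in \cite{BT14,JS}. These are closely related to node-weighted Steiner trees. For $k$ terminals, Klein and Ravi \cite{KR} obtained the approximation ratio $2\ln k$, and Guha, Moss, Naor and Schieber \cite{GMNS} proved a logarithmic bound on the integrality gap. The best previous ratio that we know of is $(1.35+\epsilon)\ln k$, due to Guha and Khuller \cite{GK}. We need, and prove, a bound with leading constant $1$ (Theorem~\ref{thm:steiner} and Corollary~\ref{cor:nwst}).

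\section{Basic properties}

We first record some standard facts. Diversities are monotonic, and for monotonic functions satisfying (D1), axiom (D2) is equivalent to
\begin{equation}\label{eq:union}
\delta(A\cup B)\le\delta(A)+\delta(B)\qquad\mbox{whenever }A\cap B\ne\emptyset;
\end{equation}
see \cite{BT12,BT24}. A finite family of sets is {\em connected} if its intersection graph is connected.

\begin{prop}\label{prop:basic}
Let $(X,\delta)$ be a diversity and let $K\subseteq\Re^d$ be compact and non-empty.
\begin{enumerate}
\item[(a)] If the union of a connected family $B_1,\dots,B_m$ contains $A$, then $\delta(A)\le\sum_i\delta(B_i)$.
\item[(b)] $|\delta(\{a_1,\dots,a_m\})-\delta(\{b_1,\dots,b_m\})|\le\sum_i\delta(\{a_i,b_i\})$.
\item[(c)] If every finite subset of $Z\subseteq\Re^d$ lies in a translate of $K$, then so does $Z$.
\item[(d)] If $K$ is a convex body, then $R(\cdot,K)$ is monotonic and satisfies {\rm(D1)}, {\rm(D2)}, {\rm(H)} and {\rm(M)} on bounded sets.
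\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from \eqref{eq:union} by induction, and (b) follows from (a). For (c), the compact sets $z-K$, $z\in Z$, have the finite intersection property.

In (d) only (D2) and (M) need comment. If $A\cup B\subseteq\alpha K+x$, $B\cup C\subseteq\beta K+y$ and $b\in B$, then $A\cup C\subseteq(\alpha+\beta)K+x+y-b$. For (M), translate both sets into $\max\{R(A,K),R(B,K)\}K$.
\end{proof}

\section{Minkowski diversities without sublinearity}

The kernel in \cite{BHMT} is found by maximizing volume over convex bodies. Under our hypotheses it is not clear in advance that $\delta$ is even bounded on the finite subsets of a ball. We therefore build a compact kernel first and prove afterwards that it is convex.

\begin{lem}\label{lem:kernel}
Let $(\Re^d,\delta)$ be a diversity satisfying {\rm(H)} and {\rm(M)}. There is a non-empty compact set $K$ such that, for finite $A$ and $\lambda>0$, we have $\delta(A)\le\lambda$ if and only if $A$ lies in a translate of $\lambda K$.
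\end{lem}
\begin{proof}
By (D1), (D2) and (H), the function $N(x)=\delta(\{0,x\})$ is a norm and $\delta(\{x,y\})=N(x-y)$. By Proposition~\ref{prop:basic}(b), $\delta(\{a_1,\dots,a_m\})$ is a continuous function of $(a_1,\dots,a_m)$.

List the non-empty finite subsets of $\mathbb{Q}^d$ with diversity at most $1$ as $A_1,A_2,\dots$, and put $F_0=\{0\}$. Using (M) and translation invariance, choose $x_1,x_2,\dots$ in turn so that $F_i=F_{i-1}\cup(A_i+x_i)$ has $\delta(F_i)\le1$. Let $K$ be the closure of $\bigcup_iF_i$. By monotonicity and continuity, every finite subset of $K$ has diversity at most $1$. In particular $N\le1$ on $K$, so $K$ is compact.

Conversely, let $A$ be non-empty with $\delta(A)\le1$. Shrinking $A$ slightly and then perturbing its points shows that $A$ is a pointwise limit of sets from our list. The corresponding vectors $x_i$ are bounded, and any limit point $x$ of them satisfies $A+x\subseteq K$. This proves the case $\lambda=1$, and (H) gives the rest.
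\end{proof}

\begin{lem}\label{lem:convex}
Let $K\subseteq\Re^d$ be compact and non-empty. Suppose that for all $p,p',q\in K$ and $\epsilon>0$ the set $K\cup\{q+\epsilon(p-p')\}$ lies in a translate of $(1+\epsilon)K$. Then $K$ is convex.
\end{lem}
\begin{proof}
Suppose that $y\in\conv(K)\setminus K$. Let $q$ be a point of $K$ nearest to $y$ in the Euclidean norm and put $u=y-q\ne0$. Let $p$ maximize and $p'$ minimize $\langle\cdot,u\rangle$ on $K$. For each $\epsilon>0$ choose $z_\epsilon$ with
\[K\cup\{q+\epsilon(p-p')\}\subseteq(1+\epsilon)K-\epsilon z_\epsilon.\]
Maximizing a linear functional $\langle\cdot,w\rangle$ over both sides gives $\langle z_\epsilon,w\rangle\le\max_{x\in K}\langle x,w\rangle$ for every $w$. Hence $z_\epsilon\in\conv(K)$. The point
\[q_\epsilon=\frac{q+\epsilon(p-p'+z_\epsilon)}{1+\epsilon}\]
lies in $K$, and $\|q_\epsilon-q\|=O(\epsilon)$. As $\langle z_\epsilon,u\rangle\ge\langle p',u\rangle$ and $\langle p,u\rangle\ge\langle y,u\rangle$, we have
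\[\langle q_\epsilon-q,u\rangle=\frac{\epsilon}{1+\epsilon}\big(\langle p-q,u\rangle+\langle z_\epsilon-p',u\rangle\big)\ge\frac{\epsilon}{1+\epsilon}\|u\|^2.\]
Therefore $\|y-q_\epsilon\|^2\le\|u\|^2-\frac{2\epsilon}{1+\epsilon}\|u\|^2+O(\epsilon^2)$. For small $\epsilon$ this contradicts the choice of $q$.
\end{proof}

\begin{thm}\label{thm:finite}
A diversity $(\Re^d,\delta)$ is a Minkowski diversity if and only if it satisfies {\rm(H)} and {\rm(M)}.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:basic}(d). For sufficiency, take $K$ from Lemma~\ref{lem:kernel}. Let $p,p',q\in K$ and $\epsilon>0$. For every finite $A\subseteq K$ containing $q$, \eqref{eq:union} and (H) give
\[\delta(A\cup\{q+\epsilon(p-p')\})\le\delta(A)+\epsilon\,\delta(\{p,p'\})\le1+\epsilon.\]
By Lemma~\ref{lem:kernel} and Proposition~\ref{prop:basic}(c), the hypothesis of Lemma~\ref{lem:convex} holds, so $K$ is convex. It contains a translate of $\{0,x\}$ whenever $N(x)\le1$, so it lies in no hyperplane. Thus $K$ is a convex body, and Lemma~\ref{lem:kernel} says that $\delta=R(\cdot,K)$.
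\end{proof}

None of the three requirements in (H) and (M) can be dropped. The $L_1$ diversity in the plane satisfies (H) but not (M) \cite{BHMT}. The diversity $\min\{1,R(A,K)\}$ is translation invariant and satisfies (M), but is not homogeneous. Finally, let $Q=[0,1]^d$ and let $\psi$ apply $t\mapsto\max\{t,2t\}$ to each coordinate. The diversity $R(\psi(A),Q)$ is homogeneous but not translation invariant. It satisfies (M) because it is at least $R(A,Q)$, with equality in the negative orthant.

\section{Functions on bounded sets}

Without continuity we cannot pass from finite sets to bounded sets by taking limits. We use instead the fact that some pairs of points fit into the kernel in only one position.

\begin{thm}\label{thm:bounded}
A non-negative real function $f$ on the bounded subsets of $\Re^d$ equals $R(\cdot,K)$ for some convex body $K$ if and only if it is monotonic and satisfies {\rm(D1)}, {\rm(D2)}, {\rm(H)} and {\rm(M)} for all bounded sets.
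\end{thm}
\begin{proof}
Necessity is again Proposition~\ref{prop:basic}(d). Conversely, Theorem~\ref{thm:finite} gives a convex body $K$ with $f=R(\cdot,K)$ on finite sets. We may assume that $0$ is interior to $K$. Monotonicity and Proposition~\ref{prop:basic}(c) give $f\ge R(\cdot,K)$ on all bounded sets. The reverse inequality will follow from (H) and monotonicity once we show that $f(K)\le1$.

Call $T=\{p,q\}$ a {\em tight pair} if some linear functional has $p$ as its unique maximizer and $q$ as its unique minimizer on $K$. Then $f(T)=1$, and $T+a\subseteq K$ forces $a=0$. Almost every functional gives a tight pair, since the support function of $K$ is differentiable almost everywhere \cite[Sections 1.5 and 1.7]{Schneider}. If $P$ is the union of all tight pairs, then $\conv(P)$ has the same support function as $K$, and so contains the interior of $K$.

Suppose that $f(A),f(B)\le1$. By (M), (H) and the inequality $f\ge R(\cdot,K)$, there are $a,b$ with
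\begin{equation}\label{eq:pin}
(A+a)\cup(B+b)\subseteq K\quad\mbox{and}\quad f((A+a)\cup(B+b))\le1.
\end{equation}
If $A$ contains a tight pair then $a=0$, and likewise for $B$.

Call $A\subseteq K$ {\em admissible} if $f(A\cup T)\le1$ for some tight pair $T$. By \eqref{eq:pin}, this inequality then holds for every tight pair, and finite unions of admissible sets are admissible. Let $G$ be the union of all admissible open sets. A small enough open ball has $f\le1$ by (H). Applying \eqref{eq:pin} to this ball and a tight pair shows that $G\ne\emptyset$.

Let $A$ be admissible, let $T=\{p,q\}$ be a tight pair, and let $g(x)=\alpha x+(1-\alpha)p$ with $0<\alpha<1$. Then $g(A)\subseteq K$ and
\[f(g(A)\cup T)\le f(g(A\cup T))+f(\{g(q),q\})\le\alpha+(1-\alpha)=1.\]
So $g(A)$ is admissible, and hence $g(G)\subseteq G$. Fix $y_0\in G$. By composing such maps we see that $G$ contains $\beta y_0+(1-\beta)y$ for all $y\in\conv(P)$ and $0<\beta<1$. Every interior point of $K$ has this form.

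For $0<\lambda<1$ the compact set $\lambda K$ is therefore covered by finitely many admissible sets. Hence $\lambda f(K)=f(\lambda K)\le1$, and we let $\lambda\to1$.
\end{proof}

\section{Optimal embeddings of finite diversities}

In this section we construct a best possible embedding for each finite diversity. The kernel comes from the Cayley trick (see \cite{HRS}), which realizes weighted Minkowski sums as parallel sections of one polytope. For Steiner trees in graphs, a related duality involving embeddings into simplices appears in \cite{CDV}.

\begin{thm}\label{thm:embed}
Let $(X,\delta)$ be a diversity on $n\ge2$ points. The least distortion of an embedding into a Minkowski diversity is $\max_{A\in\cE}\delta(A)/\delta_*(A)$, and it is attained in dimension $2^n-3$. In particular, $(X,\delta)$ is Minkowski-embeddable if and only if $\delta=\delta_*$.
\end{thm}
\begin{proof}
Suppose first that $R(\phi(B),K)\le\delta(B)$ for all $B$, and that $\lambda$ spans $A$. Applying the linear map $e_x\mapsto\phi(x)$ shows that a translate of $\phi(A)$ lies in $\sum_B\lambda_B\conv(\phi(B))$. This sum lies in a translate of $\big(\sum_B\lambda_B\delta(B)\big)K$. Hence
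\begin{equation}\label{eq:largest}
R(\phi(A),K)\le\delta_*(A),
\end{equation}
which gives the lower bound on the distortion.

A single weight $\lambda_A=1$ spans $A$, so $\delta_*\le\delta$. It remains to find an embedding with equality in \eqref{eq:largest}. Let $H$ be the space of zero-sum vectors in $\Re^X$, fix $o\in X$, and put $P_B=(\Delta_B-e_o)/\delta(B)\subseteq H$. Let $w_B$, $B\in\cE$, be the vertices of a simplex in $\Re^{|\cE|-1}$. Define
\[K=\conv\bigcup_{B\in\cE}\big(\{w_B\}\times P_B\big),\qquad\phi(x)=(0,e_x-e_o).\]
Since $P_X$ has full dimension in $H$, the set $K$ is a convex body in $\Re^{|\cE|-1}\times H$. This space has dimension $(2^n-n-2)+(n-1)=2^n-3$.

For $s>0$ the set $sK$ is the union of the sets
\[\Big\{\sum_B\mu_Bw_B\Big\}\times\sum_B\mu_BP_B,\qquad\mu\ge0,\quad\sum_B\mu_B=s,\]
and different $\mu$ give different first components. The first component is constant on any translate of $\phi(A)$. So $sK$ contains such a translate exactly when, for some such $\mu$, the weights $\lambda_B=\mu_B/\delta(B)$ span $A$. Thus $R(\phi(A),K)=\delta_*(A)$.
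\end{proof}

The weights $\lambda$ span $A$ if and only if there are $t\in\Re^X$ and numbers $y^a_{B,x}\ge0$, for $a\in A$ and $x\in B\in\cE$, with
\[\sum_{x\in B}y^a_{B,x}=\lambda_B\qquad\mbox{and}\qquad\sum_{B}\sum_{x\in B}y^a_{B,x}e_x=e_a+t.\]
Each $\delta_*(A)$ is therefore the value of a linear program with $O(n^22^n)$ variables. Given the table of values of a rational diversity, we can compute the least distortion and an optimal embedding in time polynomial in the size of the table.

\section{Steiner trees in hypergraphs}

To bound $\delta/\delta_*$ we must turn fractional weights into a connected family. In this section $\cE$ may be any connected family of non-empty sets, called {\em edges}, with finite union $X$. Each edge has a cost $c_B\ge0$. For $x\ne y$ let $\dist(x,y)$ be the least cost of a chain of edges joining $x$ to $y$, and put $\dist(x,x)=0$. The distance between two sets is the least distance between their points.

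Fix $A\subseteq X$ with $|A|=k\ge3$. A set $S$ {\em splits} $B$ if $B$ meets both $S$ and $X\setminus S$. Non-negative weights $(\lambda_B)_{B\in\cE}$ form a {\em cut cover} of $A$ if
\[\sum_{B:\ S\text{ splits }B}\lambda_B\ge1\qquad\mbox{for every $S$ which splits $A$.}\]

We use a variant of the greedy spider algorithm of Klein and Ravi \cite{KR}. It maintains a partition of $A$, starting from singletons, and stops when one part remains. A {\em round} which begins with $m\ge2$ parts proceeds as follows.
\begin{enumerate}
\item Choose an edge $B$, an integer $u\ge1$ and distinct parts $C_0,\dots,C_u$ to minimize
\[r=\frac{c_B+\sum_{i=0}^u\dist(B,C_i)}{u+u^2/(2m)}.\]
\item Buy $B$ and a cheapest chain from $B$ to each $C_i$, and merge these $u+1$ parts.
\end{enumerate}
The edges bought form a connected family whose union contains $A$. For given $B$ and $u$ it is best to take the $u+1$ nearest parts, so for rational costs the algorithm runs in polynomial time. The quadratic term favors large merges. It is responsible for the saving of $\ln\ln k$, which parallels Slav\'{\i}k's bound for unweighted set cover \cite{Slavik}.

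Call the numerator in Step 1 the {\em price} of the round. The price is at most $\frac32ur$. It equals $\rho w$, where
\begin{equation}\label{eq:w}
\rho=mr,\qquad w=\frac um+\frac{u^2}{2m^2}\le\min\Big\{\frac32,\ \ln\frac m{m-u}\Big\}.
\end{equation}

Consider a round with $r>0$. By minimality, for every edge $B$, every $v\ge0$ and all distinct parts $C_0,\dots,C_v$,
\begin{equation}\label{eq:greedy}
c_B+\sum_{i=0}^v\dist(B,C_i)\ge vr+\frac{(vr)^2}{2\rho}.
\end{equation}
Taking $B$ to be the first edge of a cheapest chain between two parts shows that distinct parts are at distance at least $r$.

We now grow moats around the parts, in the manner of \cite{GW}. For $0\le s<r/2$, let $n_B(s)$ be the number of parts $C$ for which $\{x:\dist(x,C)\le s\}$ splits $B$. Put
\[I_B=\int_0^{r/2}n_B(s)\,ds,\qquad J_B=\int_{r/4}^{r/2}n_B(s)\,ds,\qquad h_B=\dist(B,A).\]
Using $I_B$ alone would lose a factor of two. We recover this factor by counting the outer half of each moat three times. The point is that a given edge is overcharged significantly at only a bounded number of scales.

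\begin{lem}\label{lem:moat}
In a round with $r>0$, every edge $B$ has the following properties.
\begin{enumerate}
\item[(a)] $J_B\le I_B\le c_B$.
\item[(b)] If $r\le2h_B$ then $I_B=0$. If $r\ge4(h_B+c_B)$ then $J_B=0$.
\item[(c)] The number $z=\max\{0,I_B+2J_B-r\}$ satisfies $z+z^2/(2\rho)\le c_B$.
\end{enumerate}
\end{lem}
\begin{proof}
If $r\le2h_B$ then $n_B$ vanishes and everything is clear. Otherwise let $C_0,\dots,C_v$ be the parts with $d_i=\dist(B,C_i)<r/2$. Any two points of $B$ are within distance $c_B$. So $C_i$ contributes to $n_B(s)$ only when $d_i\le s<d_i+c_B$.

(a) If $v=0$ this gives $I_B\le c_B$ at once. If $v\ge1$ then \eqref{eq:greedy} gives
\[I_B\le\sum_i(r/2-d_i)\le(v+1)r/2+c_B-vr\le c_B.\]

(b) If $r\ge4(h_B+c_B)$ then all of $B$ lies within $r/4$ of one part, and so at distance at least $3r/4$ from every other part. Hence $n_B(s)=0$ for $r/4\le s<r/2$.

(c) Each $C_i$ contributes at most $r/2-d_i$ to $I_B$ and at most $r/4$ to $J_B$. So if $z>0$ then $z\le vr-\sum_id_i$. This gives $z\le vr$ and, by \eqref{eq:greedy}, $z\le c_B-(vr)^2/(2\rho)$. The claim follows.
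\end{proof}

Each set $\{x:\dist(x,C)\le s\}$ with $0\le s<r/2$ splits $A$. A cut cover $\lambda$ therefore satisfies $\sum_B\lambda_Bn_B(s)\ge m$, and integration gives
\begin{equation}\label{eq:IJ}
\sum_B\lambda_BI_B\ge\rho/2,\qquad\sum_B\lambda_BJ_B\ge\rho/4.
\end{equation}
The {\em level} of the round is the integer power $t$ of $2$ with $t/2<r\le t$. An edge $B$ is {\em active} at level $t$ if $2h_B<t<8(h_B+c_B)$. Write $\cE_t$ for the set of these edges.

\begin{lem}\label{lem:round}
Let $\lambda$ be a cut cover with $\sum_B\lambda_Bc_B=1$. Put $\bar c_B=\min\{c_B,1\}$ and $q=\sum_B\lambda_Bc_B\bar c_B\in[0,1]$. In a round of level $t$ we have
\begin{enumerate}
\item[(a)] $\rho\le2$ and $t\le1$;
\item[(b)] $\rho\le4\sum_{B\in\cE_t}\lambda_Bc_B$;
\item[(c)] $\rho\le1-q/8+E(t)$, where $E(t)=t+\sum_{B\in\cE_t}\lambda_B\min\{t,3c_B\}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:IJ} and Lemma~\ref{lem:moat}(a) we have $\rho\le2$, so $r\le1$ and (a) follows. An inactive edge has $r\le2h_B$ or $r\ge4(h_B+c_B)$, and in both cases $J_B=0$. Now \eqref{eq:IJ} gives (b).

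For (c), put $c'_B=c_B(1-\bar c_B/8)$. As $c'_B\ge\frac78c_B$, we have $c'_B+(c'_B)^2/4\ge c_B$. Since $\rho\le2$, Lemma~\ref{lem:moat}(c) gives $z\le c'_B$, so $I_B+2J_B\le c'_B+t$. Also $I_B+2J_B\le3c_B$. Hence
\[I_B+2J_B\le c'_B+\min\{t,3c_B\},\]
and we use this bound for active edges. An inactive edge has either $I_B=J_B=0$, or $J_B=0$ and $c_B\le t$. In both cases $I_B+2J_B\le c'_B+tc_B$. By \eqref{eq:IJ},
\[\rho\le\sum_B\lambda_B(I_B+2J_B)\le1-q/8+E(t).\qedhere\]
\end{proof}

\begin{thm}\label{thm:steiner}
For every cut cover $\lambda$ of $A$, the connected family found by the algorithm costs at most
\[(\ln k-\ln\ln k+260)\sum_B\lambda_Bc_B.\]
\end{thm}
\begin{proof}
We bound the total price. Rounds with $r=0$ have price zero. If $\sum_B\lambda_Bc_B=0$ then \eqref{eq:IJ} and Lemma~\ref{lem:moat}(a) show that there are no other rounds. So we may scale the costs to make $\sum_B\lambda_Bc_B=1$. We begin with two observations.

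First, take any collection of rounds with the same level $t$, and let the earliest of them have parameters $m_1,r_1,\rho_1$. The values of $u$ in these rounds sum to less than $m_1$. So their total price is at most
\begin{equation}\label{eq:level}
\tfrac32m_1t\le3m_1r_1=3\rho_1\le6.
\end{equation}

Second, let $\theta>0$. The levels $t\ge\theta$ at which $B$ is active lie between $\max\{2h_B,\theta\}$ and $8(h_B+c_B)$. So their number is at most
\begin{equation}\label{eq:count}
1+\log_2(4+8c_B/\theta).
\end{equation}
For an edge with $c_B>0$ we take $\theta=c_B$, and note that the levels below $c_B$ sum to at most $2c_B$. This gives
\begin{equation}\label{eq:E}
\sum_{t\le1}E(t)\le2+\sum_B\lambda_B\big(2c_B+3c_B(1+\log_212)\big)<18.
\end{equation}

Put $\kappa=\ln k>1$. Call a round {\em early} if $m>\kappa$ and {\em late} otherwise.

{\em Early rounds.} Use the logarithmic bound in \eqref{eq:w} for every early round but the last, and the bound $3/2$ for the last. The logarithms telescope, so the values of $w$ in the early rounds sum to at most $\ln(k/\kappa)+3/2$.

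The price $\rho w$ can exceed $(1-q/8)w$ only if $\rho>7/8$, and by Lemma~\ref{lem:round}(c) the excess is at most $E(t)w$. By \eqref{eq:level}, the values of $w$ in the rounds of level $t$ with $\rho>7/8$ sum to less than $7$. By \eqref{eq:E}, the total excess is at most $126$. Since $\ln(k/\kappa)=\kappa-\ln\kappa\ge\kappa/2$, the early rounds have total price at most
\begin{equation}\label{eq:early}
(1-q/8)(\kappa-\ln\kappa)+128\le\kappa-\ln\kappa-\frac{\kappa q}{16}+128.
\end{equation}

{\em Late rounds.} Here the values of $u$ sum to less than $\kappa$, so the rounds with $r\le1/\kappa$ have total price at most $3/2$. The others have levels $t\in[1/\kappa,1]$. By \eqref{eq:level} and Lemma~\ref{lem:round}(b), those of level $t$ have total price at most $12\sum_{B\in\cE_t}\lambda_Bc_B$.

An edge $B$ is active at no more than $1+\log_2(4+8\kappa\bar c_B)$ of these levels. This is \eqref{eq:count} if $c_B\le1$, and otherwise it holds because there are at most $1+\log_2\kappa$ such levels. By Jensen's inequality, with weights $\lambda_Bc_B$, the late rounds have total price at most
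\begin{equation}\label{eq:late}
14+12\log_2(4+8\kappa q).
\end{equation}

Finally, $12\log_2(4+8y)-y/16<118$ for all $y\ge0$. Adding \eqref{eq:early} and \eqref{eq:late} completes the proof.
\end{proof}

We have not tried to optimize the additive constant.

\begin{cor}\label{cor:nwst}
Given a connected graph with non-negative rational vertex weights and $k\ge3$ terminals, one can find in polynomial time a tree containing the terminals whose weight is within a factor $\ln k-\ln\ln k+O(1)$ of the minimum.
\end{cor}
\begin{proof}
Let $A$ be the set of terminals, and let $X$ consist of $A$ and the edges of the graph. For each vertex $v$ let $B_v$ consist of the graph edges at $v$, together with $v$ itself if $v\in A$. The cost of $B_v$ is the weight of $v$. Connected families whose union contains $A$ correspond to connected vertex sets containing $A$. The indicator vector of an optimal family is a cut cover, so Theorem~\ref{thm:steiner} applies.
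\end{proof}

This problem contains set cover, so the leading constant cannot be lowered unless $\mathrm{P}=\mathrm{NP}$ \cite{DS}.

\section{Worst-case distortion}

We return to a diversity $(X,\delta)$ on $n$ points. Let $\cE$ again consist of all sets with at least two elements, and put $c_B=\delta(B)$. By Proposition~\ref{prop:basic}(a), $\dist(x,y)=\delta(\{x,y\})$. The lower bound below uses a random instance of set cover, a standard device (compare \cite{Alon}).

\begin{thm}\label{thm:distortion}
As $n\to\infty$,
\[\ln n-2\ln\ln n-\ln\ln\ln n-O(1)\ \le\ D_n\ \le\ \ln n-\ln\ln n+O(1).\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:embed} we must estimate $\delta(A)/\delta_*(A)$.

For the upper bound, suppose that $\lambda$ spans $A$. The functional $z\mapsto\sum_{x\in S}z_x$ maps $\Delta_B$ onto an interval of length $1$ if $S$ splits $B$, and to a point otherwise. Lengths of intervals add under Minkowski sums, so $\lambda$ is a cut cover of $A$. If $|A|=k\ge3$, then Theorem~\ref{thm:steiner} and Proposition~\ref{prop:basic}(a) give
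\[\delta(A)\le(\ln k-\ln\ln k+260)\,\delta_*(A),\]
and the factor increases with $k$. If $A=\{a,b\}$, integrate the cut cover inequality for the sets $\{x:\dist(x,a)\le s\}$ over $0\le s<\delta(A)$. Each $B$ is split for an interval of length at most $\delta(B)$, so $\delta(A)\le\delta_*(A)$.

For the lower bound let $X=U\cup\{o\}$, where $|U|=N=n-1$ is large. Put
\[s=\lceil\ln N\rceil,\qquad M=s^3,\qquad t=\Big\lfloor(s-2)\ln\frac{N}{4s^2\ln s}\Big\rfloor,\]
so that $1\le t\le s^2$. Form sets $F_1,\dots,F_M\subseteq U$ by placing each element, independently, in exactly $s^2$ of them, chosen uniformly at random. For a fixed choice of $t$ indices, a given element is left uncovered with probability
\[\prod_{i=0}^{t-1}\Big(1-\frac{s^2}{M-i}\Big)\ge\Big(1-\frac1{s-1}\Big)^t\ge e^{-t/(s-2)}\ge\frac{4s^2\ln s}N.\]
So these $t$ sets cover $U$ with probability at most $e^{-4s^2\ln s}$. There are at most $M^t\le e^{3s^2\ln s}$ choices of indices. We can therefore fix $F_1,\dots,F_M$ so that no $t$ of them cover $U$.

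For $|A|\ge2$ let $\delta(A)$ be the least number of sets $F_i$ needed to cover $A\setminus\{o\}$, and put $\delta(A)=0$ otherwise. This function is monotonic and satisfies (D1) and \eqref{eq:union}, so it is a diversity. By construction $\delta(X)\ge t+1$.

For each non-empty $F_i$, place weight $1/s^2$ on $B_i=F_i\cup\{o\}$, noting that $\delta(B_i)=1$. The sum $\sum_is^{-2}(\Delta_{B_i}-e_o)$ contains $0$. It also contains $e_x-e_o$ for each $x\in U$, since $x$ lies in $s^2$ of the sets. So these weights span $X$, and $\delta_*(X)\le M/s^2=s$. Hence
\[D_n\ge\frac{t+1}s\ge\Big(1-\frac2s\Big)\ln\frac N{4s^2\ln s}\ge\ln N-2\ln s-\ln\ln s-4.\qedhere\]
\end{proof}

The kernel in Theorem~\ref{thm:embed} has exponential dimension. Roughly doubling the distortion brings the dimension down to a quadratic.

\begin{prop}\label{prop:lowdim}
Every diversity on $n\ge2$ points embeds with distortion at most $2\ln n$ into a Minkowski diversity of dimension at most $2n(n-1)$.
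\end{prop}
\begin{proof}
Let $\cS$ be the family of balls $\{x:\dist(x,a)\le s\}$, with $a\in X$ and $s\ge0$, other than $X$ itself. Then $|\cS|\le n(n-1)$. Define
\begin{align*}
Y&=\Big\{y\in\Re_{\ge0}^{\cS}:\sum_{S\text{ splits }B}y_S\le\delta(B)\mbox{ for all }B\in\cE\Big\},\\
K&=\Big\{(z,z')\in\Re_{\ge0}^{\cS}\times\Re_{\ge0}^{\cS}:\sum_Sy_S(z_S+z'_S)\le1\mbox{ for all }y\in Y\Big\}.
\end{align*}
The set $Y$ is compact and contains a positive vector, so $K$ is a convex body. Let $\phi(x)$ have $(z_S,z'_S)=(1,0)$ if $x\in S$, and $(z_S,z'_S)=(0,1)$ otherwise.

A best way to translate $\phi(A)$ into a multiple of $K$ is to subtract its coordinatewise minimum. After that, every point has $z_S+z'_S=1$ if $S$ splits $A$, and $z_S+z'_S=0$ otherwise. Hence
\[\eta(A):=R(\phi(A),K)=\max_{y\in Y}\sum_{S\text{ splits }A}y_S\le\delta(A).\]

We prove that $\delta(A)\le2\eta(A)\ln m$ by induction on $m=|A|$, the case $m=1$ being trivial. Choose $T\subseteq A$ with $|T|=u+1\ge2$ to minimize $r=\delta(T)/u$. By Proposition~\ref{prop:basic}(a), inequality \eqref{eq:greedy} holds without its quadratic term for the partition of $A$ into singletons. This is all that the proof of Lemma~\ref{lem:moat}(a) uses.

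For $a\in A$ and $S\in\cS$, measure the set of radii $s\in[0,r/2)$ for which the ball about $a$ equals $S$, and let $y_S$ be the sum of these measures over $a$. Then $\sum_{S\text{ splits }B}y_S=I_B\le\delta(B)$, so $y\in Y$. All of these balls split $A$, so $\eta(A)\ge mr/2$. It follows that
\[\delta(T)=ur\le2\eta(A)\frac um\le2\eta(A)\ln\frac m{m-u}.\]
Form $A'$ by deleting from $A$ all but one point of $T$. Then $|A'|=m-u$, $\eta(A')\le\eta(A)$ and $\delta(A)\le\delta(A')+\delta(T)$, which completes the induction.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:distortion} places $(\ln n-D_n)/\ln\ln n$ between $1-o(1)$ and $2+o(1)$. Does this ratio converge, and if so, to what? Our lower bound uses only set cover. Any improvement of the upper bound would therefore also apply to the ratio between integral and fractional covers of an $n$-element set.

A second question concerns dimension. By Helly's theorem, the generalized circumradius of a finite set in $\Re^d$ is attained on at most $d+1$ of its points. So every embedding of the diversity $\delta(A)=|A|-1$ into dimension $d$ has distortion at least $(n-1)/d$. The dimension needed to guarantee distortion $O(\ln n)$ thus lies between $\Omega(n/\ln n)$ and $O(n^2)$. We do not know its order, or whether distortion $(1+o(1))\ln n$ is always possible in polynomial dimension.

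\end{document}
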